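\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\projc}{\mathcal{P}_\bot}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LR}[1]{\mathrm{L}^{#1}}
\newcommand{\WP}[1]{\mathrm{W}^{1,2}_{#1}}
\newcommand{\CR}[1]{\mathrm{C}^{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tu}{\tilde u}
\newcommand{\pres}{\mathfrak{p}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
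\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the spatial decay of the vorticity in time-periodic flow past a body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eiter and Galdi showed that the vorticity of a time-periodic Navier--Stokes flow past a translating body decays exponentially outside the wake, and that inside the wake its time average and its purely periodic part are of order $|x|^{-3/2}$ and $|x|^{-9/2}$. We give a short proof that needs no previous pointwise decay estimate of the velocity. The vorticity satisfies a linear convolution inequality, and this can be solved by H\"older's inequality as soon as the velocity lies in $\LR{7/2}$. The Biot--Savart law then gives the faster decay of the purely periodic part. The argument yields every exponential rate below that of the fundamental solution, and it allows a constant boundary flux of any size.
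\end{abstract}

\section{Introduction}

Let a body $\mathscr B$ move with constant velocity $\lambda\e_1$, $\lambda>0$, through a viscous liquid filling $\Omega:=\R^3\setminus\mathscr B$. Suppose that the force $f$ on the liquid and its boundary velocity $u_*$ have period $\per>0$ in time. Seen from the body, a flow of the same period has a velocity $u$ and a pressure $\pres$ that solve
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu-\Delta u-\lambda\partial_1u+u\cdot\nabla u+\nabla\pres&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=u_*&&\text{on }\T\times\partial\Omega,\\
\lim_{|x|\to\infty}u(t,x)&=0&&\text{for }t\in\T,
\end{aligned}\right.
\end{equation}
where $\T:=\R/\per\Z$. The wake is the paraboloidal region in which
\[
s(x):=|x|+x_1
\]
stays bounded. For steady flow, \textsc{Clark} \cite{Clark} and \textsc{Babenko} and \textsc{Vasil'ev} \cite{BV} proved that the vorticity is $O(|x|^{-3/2}\e^{-\alpha s(x)})$ for some $\alpha>0$. \textsc{Eiter} and \textsc{Galdi} \cite{EG} obtained the same bound for the time average of the vorticity of a periodic flow, and the bound $O(|x|^{-9/2}\e^{-\alpha s(x)})$ for the remainder. Our purpose is to give a simpler proof of their theorem.

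The proof in \cite{EG}, the only one known to us, adapts a method of \textsc{Deuring} and \textsc{Galdi} \cite{DG}. It starts from the sharp pointwise bounds for $u$ and $\nabla u$ due to \textsc{Galdi} and \textsc{Kyed} \cite{GKprofile} and \textsc{Eiter} \cite{Eiter21}. With the anisotropic convolution estimates of \cite{Farwig,KNP,DG}, a nonlinear integral equation is solved in a space of fields with exponentially decaying curl. A uniqueness argument then identifies the solution with $u$.

None of these steps is needed here. After a cut-off, the vorticity $\omega$ is the convolution of $u\wedge\omega$ with the gradient of a periodized heat kernel, up to a term with compactly supported source. We read this as a \emph{linear} equation for $\omega$. Since $s$ is subadditive, the weight $\e^{\alpha s}$ can be moved onto the kernel, and for $\alpha<\lambda/2$ the weighted kernel lies in $\LR{7/5}(\R^3)$. So all we have to know about the decay of the velocity is that $\sup_t|u|$ lies in the dual space $\LR{7/2}$. A Neumann series then gives the algebraic and the exponential decay together (Proposition~\ref{prop:main}). Pointwise decay of the velocity is derived only afterwards, from the Biot--Savart law, and each use of it improves the decay of the purely periodic part of $\omega$ by half a power.

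Several ingredients are borrowed. The vorticity fundamental solution, the use of $u\wedge\omega$, and the splitting at a large radius come from \cite{DG,EG}, and the term responsible for the exponent $9/2$ was identified in \cite[Remark 6.3]{EG}. The Fourier coefficients of the kernel were computed and estimated by \textsc{Eiter} and \textsc{Kyed} \cite{EK}. Lemma~\ref{lem:U} follows \textsc{Galdi}'s perturbative proof \cite[Section X.6]{Galdi} of the summability theorem of \textsc{Babenko} \cite{Babenko}. For the velocity, Lebesgue norms of Oseen kernels are used to get algebraic decay in \cite[Section X.8]{Galdi} and \cite{Eiter21}, and the latter paper also improves the purely periodic part by iteration. Section~\ref{sec:reg} is a bootstrap of Serrin type with the usual duality argument; compare \cite[Section 5]{EG} and \cite{Eiter23}. We include proofs of all these steps. Apart from textbook facts, the only result we quote is maximal regularity for the linear Stokes system (Theorem~\ref{thm:MR}), which \cite{EG} uses as well.

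Sections~\ref{sec:not} and~\ref{sec:main} contain the notation and the statement. We estimate the kernel in Section~\ref{sec:fs} and show in Section~\ref{sec:reg} that $u$ and $\nabla u$ are bounded. The integral equation is derived in Section~\ref{sec:int}, the basic decay estimate in Section~\ref{sec:est}, and the bound for the purely periodic part in Section~\ref{sec:end}.

\section{Notation}\label{sec:not}

Throughout, $\Omega\subset\R^3$ is an exterior domain of class $\CR2$ with outer normal $n$, and $0\notin\overline\Omega$. We put $Q:=\T\times\Omega$, $G:=\T\times\R^3$, $\mathrm B_R:=\{|x|<R\}$, $\mathrm B^R:=\{|x|>R\}$, $\jb x:=1+|x|$ and $\kappa:=2\pi/\per$. Note that
\begin{equation}\label{sub}
0\le s(x)\le2|x|,\qquad s(x)\le s(x-y)+s(y).
\end{equation}
The measure on $\T$ has total mass one. The \emph{steady-state part} of a function $z$ is $\proj z:=\int_\T z\dd t$, and its \emph{purely periodic part} is $\projc z:=z-\proj z$.

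The symbol $*$ denotes convolution in $\R^3$, and for vector fields we write
\[
(a\star b)(x):=\int_{\R^3}a(x-y)\wedge b(y)\dd y .
\]
We let $E(x):=(4\pi|x|)^{-1}$. The Helmholtz projection $\mathcal H$ of $\R^3$ is bounded on $\LR q(\R^3)$ for $1<q<\infty$. Smooth, compactly supported, solenoidal fields form the class $\CR\infty_{0,\sigma}$.

The space $\WP q$ consists of all $z$ with $z,\nabla z,\nabla^2z,\partial_tz\in\LR q(Q)$. By the parabolic Sobolev embeddings, every $z\in\WP q$ satisfies
\begin{equation}\label{emb}
\begin{aligned}
&\nabla z\in\LR m(Q)&&\text{if }0<\tfrac1q-\tfrac15\le\tfrac1m\le\tfrac1q,\\
&z\text{ is bounded and continuous}&&\text{if }q>\tfrac52,\\
&\nabla z\text{ is bounded and continuous}&&\text{if }q>5.
\end{aligned}
\end{equation}
Constants $C$ may depend on the data, the solution and the chosen exponents, but not on $(t,x)$.

\section{Main result}\label{sec:main}

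We work with the class of solutions considered in \cite{EG}.

\begin{defn}\label{def:weak}
A field $u\in\LR2(\T;\LR6(\Omega))$ is a \emph{weak solution} to \eqref{NS} if $\nabla u\in\LR2(Q)$, $\projc u\in\LR\infty(\T;\LR2(\Omega))$, $\Div u=0$, $u=u_*$ on $\T\times\partial\Omega$, and
\[
\int_Q\big[-u\cdot\partial_t\varphi+\nabla u:\nabla\varphi+(u\cdot\nabla u-\lambda\partial_1u-f)\cdot\varphi\big]=0
\qquad\text{for all }\varphi\in\CR\infty_{0,\sigma}(Q).
\]
\end{defn}

\begin{thm}\label{thm:main}
Let $\lambda>0$. Let $f$ have bounded support and belong to $\LR q(Q)$ for all $q\in(1,\infty)$. Let $u_*\in\CR{}(\T;\CR2(\partial\Omega))\cap\CR1(\T;\CR{}(\partial\Omega))$, and assume that
\begin{equation}\label{flux}
\int_{\partial\Omega}u_*(t)\cdot n\dd S\quad\text{does not depend on }t.
\end{equation}
Let $u$ be a weak solution to \eqref{NS} such that $\projc u\in\LR r(Q)$ for some $r\in(5,\infty)$. Then for every $\alpha\in(0,\lambda/2)$ there is $C>0$ such that
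\begin{align}
|\curl\proj u(x)|&\le C|x|^{-3/2}\e^{-\alpha s(x)},\label{ss}\\
|\curl\projc u(t,x)|&\le C|x|^{-9/2}\e^{-\alpha s(x)}\label{pp}
\end{align}
for all $(t,x)\in\T\times\Omega$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.2]{EG}, where the flux is zero and the estimates are stated for some $\alpha=\alpha(\lambda,\per)>0$. Here one can take $\alpha=\lambda/4$ for every period and every solution. The threshold $\lambda/2$ is the exponential rate of the kernel $\Phi_0$ in \eqref{Phi0}.
\end{rem}

\begin{rem}
The question of nonzero flux was raised in \cite[Remark 3.4]{EG}. That \eqref{flux} is the relevant condition for the decay of velocity and pressure was found by \textsc{Eiter} and \textsc{Silvestre} \cite{ES}. For arbitrary flux, see Remark~\ref{rem:flux}.
\end{rem}

The hypotheses of Theorem~\ref{thm:main} are in force from now on, and $\alpha\in(0,\lambda/2)$ is fixed.

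\section{The time-periodic fundamental solution}\label{sec:fs}

The operator $L:=\partial_t-\Delta-\lambda\partial_1$ has the heat kernel
\[
H_\lambda(\tau,x):=(4\pi\tau)^{-3/2}\e^{-|x+\lambda\tau\e_1|^2/(4\tau)}
=\e^{-\lambda x_1/2-\lambda^2\tau/4}H_0(\tau,x)\qquad(\tau>0),
\]
which we extend by zero to $\tau\le0$. Its periodization
\[
\Phi(t,x):=\per\sum_{j\in\Z}H_\lambda(t+j\per,x)
\]
is smooth for $x\ne0$. The Laplace transform $\int_0^\infty\e^{-\mu^2\tau}H_0(\tau,x)\dd\tau=\e^{-\mu|x|}E(x)$ gives its Fourier coefficients in time:
\[
\Phi_k(x)=\e^{-\lambda x_1/2-\mu_k|x|}E(x),\qquad\mu_k^2=\lambda^2/4+i\kappa k,\quad\re\mu_k>0 .
\]
Thus $\Phi$ is the vorticity fundamental solution of \cite{EG}. We write $\Phi=\Phi_0+\Phi_\bot$, where
\begin{equation}\label{Phi0}
\Phi_0(x)=\proj\Phi(x)=\frac{\e^{-\lambda s(x)/2}}{4\pi|x|}.
\end{equation}

\begin{lem}\label{lem:kernel}
For $\beta\in(0,\lambda/2)$ there are $C,c>0$ such that
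\begin{align}
\int_\T\big(|\nabla\Phi(t,x)|+|\nabla\Phi_\bot(t,x)|\big)\dd t&\le C|x|^{-2}&&\text{if }0<|x|\le1,\label{near}\\
|\nabla\Phi(t,x)|&\le C|x|^{-3/2}\e^{-\beta s(x)}&&\text{if }|x|\ge1,\label{far}\\
|\nabla\Phi_\bot(t,x)|&\le C\e^{-c|x|}\e^{-\beta s(x)}&&\text{if }|x|\ge1.\label{farpp}
\end{align}
\end{lem}

\begin{proof}
For $|x|\le1$ we have
\[
\int_\T|\nabla\Phi|\dd t\le\int_0^\infty|\nabla H_\lambda|\dd\tau\le C\int_0^\infty(H_0+|\nabla H_0|)\dd\tau=C(E+|\nabla E|),
\]
and $|\nabla\Phi_0|\le\int_\T|\nabla\Phi|\dd t$. This proves \eqref{near}.

For $k\neq0$ we have $2(\re\mu_k)^2=|\mu_k^2|+\lambda^2/4>\lambda^2/2$, and $|\mu_k^2|\sim\kappa|k|$ as $|k|\to\infty$. Hence $\re\mu_k\ge\lambda/2+2c|k|^{1/2}$ for some $c>0$. For $|x|\ge1$ it follows that
\[
|\nabla\Phi_k(x)|\le C|k|^{1/2}\e^{-c|k|^{1/2}}\,\e^{-c|x|}\e^{-\lambda s(x)/2},
\]
and summation over $k\ne0$ gives \eqref{farpp}. Since $|\nabla s|^2=2s/|x|$, we also have $|\nabla\Phi_0|\le C(|x|^{-2}+|x|^{-3/2}s^{1/2})\e^{-\lambda s/2}$. Together with \eqref{farpp} this gives \eqref{far}.
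\end{proof}

The shape of the wake enters the proof only through \eqref{sub} and the next lemma.

\begin{lem}\label{lem:Lp}
For every $\delta>0$ the function $(|x|^{-2}+|x|^{-3/2})\e^{-\delta s(x)}$ lies in $\LR{7/5}(\R^3)$. Moreover, $\Phi_0$ lies in the weak Lebesgue space $\LR{2,\infty}(\R^3)$.
\end{lem}

\begin{proof}
For $a,\rho>0$,
\[
\int_{|x|=\rho}\e^{-as}\dd S=2\pi\rho^2\int_{-1}^1\e^{-a\rho(1+\theta)}\dd\theta\le\frac{2\pi\rho}a .
\]
The first claim follows, since $\int_0^1\rho^{2-14/5}\dd\rho$ and $\int_1^\infty\rho^{1-21/10}\dd\rho$ are finite. We also get $\int_{\mathrm B_\rho}\Phi_0\le\rho/\lambda$. The set $\{\Phi_0>\varepsilon\}$ is contained in $\mathrm B_{1/\varepsilon}$, so by Chebyshev's inequality its measure is at most $\lambda^{-1}\varepsilon^{-2}$.
\end{proof}

\section{Regularity results}\label{sec:reg}

The following linear result is due to \textsc{Galdi} and \textsc{Kyed} \cite[Theorem 5.1]{GK}. See also \cite[Theorem 5.5]{EKS} and, for the individual Fourier modes, \cite{FS}.

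\begin{thm}\label{thm:MR}
Let $1<q<\infty$ and $h\in\LR q(Q)$ with $\proj h=0$. There is a unique pair $(z,\nabla\pi)\in\WP q\times\LR q(Q)$ with $\proj z=0$ and
\[
\partial_tz-\Delta z+\nabla\pi=h,\qquad\Div z=0,\qquad z|_{\T\times\partial\Omega}=0.
\]
Its norm is at most $C\norm h_q$, and it is the same for all $q\in(1,\infty)$ such that $h\in\LR q(Q)$.
\end{thm}

To treat both parts of $u$ at once, we allow complex values and set
\[
M:=\partial_t-\Delta+i\kappa\proj .
\]
With $M$ in place of $\partial_t-\Delta$, the theorem holds without the conditions $\proj h=\proj z=0$. Indeed, if $h$ is independent of time, apply it to $\e^{i\kappa t}h$ and take the first Fourier coefficient of the solution.

We shall also use that $\int_\Omega y\cdot\nabla\pi=0$ if $y\in\LR q+\LR m$ is solenoidal with zero trace and $\nabla\pi\in\LR{q'}\cap\LR{m'}$, where $1<q,m<\infty$. To see this, insert a cut-off at radius $\rho$, subtract from $\pi$ its mean over $\{\rho<|x|<2\rho\}$, integrate by parts, and use Poincar\'e's inequality on that annulus as $\rho\to\infty$.

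For $1<q\le6$ let $X_q:=\LR q(Q)+\LR6(Q)$. This space contains $\LR m(Q)$ for $q\le m\le6$.

\begin{lem}\label{lem:lin}
Let $1<q\le6$. If $u$ and $h:=f+i\kappa\proj u+\lambda\partial_1u-u\cdot\nabla u$ belong to $X_q$, then $u\in\WP q+\WP6$, and \eqref{NS}$_1$ holds with $\nabla\pres\in X_q$.
\end{lem}

\begin{proof}
We first lift the boundary data. Every $a\in\CR2(\partial\Omega)$ has a solenoidal extension in $\mathrm W^{2,6}(\Omega)$ that depends linearly and boundedly on $a$. (A multiple of $\nabla E$ carries the flux; for zero flux see \cite[Sections III.3 and IV.6]{Galdi}.) Correcting it by a time-independent solution of the problem for $M$, we obtain such an extension $\mathcal Ea$ for which $(i\kappa-\Delta)\mathcal Ea$ is a gradient. Given $\psi\in\CR\infty_0(\Omega)$, let $(\varphi,\pi)$ be the time-independent solution with right-hand side $\psi$, with $\pi$ normalized so that $\norm\pi_2\le C\norm{\nabla\pi}_{6/5}$. Green's formula and the trace theorem give
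\[
\Big|\int_\Omega\mathcal Ea\cdot\psi\Big|=\Big|\int_{\partial\Omega}a\cdot(\pi n-\partial_n\varphi)\dd S\Big|\le C\norm a_\infty\norm\psi_{6/5}.
\]
Hence $\norm{\mathcal Ea}_6\le C\norm a_\infty$, and so $z_*(t):=\mathcal Eu_*(t)$ defines an element of $\WP6$.

Split $h-Mz_*$ into a part in $\LR q$ and a part in $\LR6$, solve the problem for $M$ with each of them, and add $z_*$. We get a solenoidal $z\in\WP q+\WP6$ with boundary values $u_*$ such that $Mz+\nabla\pres=h$ and $\nabla\pres\in X_q$. By Definition~\ref{def:weak}, the difference $y:=u-z$ satisfies
\begin{equation}\label{dual}
\int_Q\big[y\cdot(-\partial_t\varphi+i\kappa\proj\varphi)+\nabla y:\nabla\varphi\big]=0
\qquad\text{for all }\varphi\in\CR\infty_{0,\sigma}(Q).
\end{equation}
Let $\psi\in\CR\infty_0(Q)$. Reversing time, we find a solenoidal $\varphi$ with zero trace such that
\[
-\partial_t\varphi-\Delta\varphi+i\kappa\proj\varphi+\nabla\pi=\psi,
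\]
with $\varphi\in\WP m$ and $\nabla\pi\in\LR m(Q)$ for all $m\in(1,\infty)$. Since $y\in X_q$ and $\nabla y\in\LR2+X_q$, this $\varphi$ is admissible in \eqref{dual}: approximate it by its Fej\'er means in $t$, and their coefficients by fields in $\CR\infty_{0,\sigma}(\Omega)$ \cite[Sections III.4 and III.6]{Galdi}. Integration by parts gives $\int_Qy\cdot\psi=\int_Qy\cdot\nabla\pi=0$. Thus $u=z$, and we may replace $\pres$ by its real part.
\end{proof}

\begin{lem}\label{lem:reg}
We have $u\in\WP6$ and $\nabla\pres\in\LR6(Q)$. In particular, $u$ and $\nabla u$ are bounded and continuous.
\end{lem}

\begin{proof}
As $\projc u\in\LR2(Q)$, we may assume $5<r\le6$. Since $\proj u\in\LR6(\Omega)$, we have $u\in X_r$. Suppose that $\nabla u\in X_m$ for some $m\in[2,6]$, as is true for $m=2$. By H\"older's inequality, Lemma~\ref{lem:lin} applies with $1/q=1/m+1/r$. Here $q\le3$, so \eqref{emb} yields $\nabla u\in X_{\tilde m}$ with
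\[
\frac1{\tilde m}=\max\Big\{\frac16,\ \frac1m-\Big(\frac15-\frac1r\Big)\Big\}.
\]
After finitely many steps we reach $m=6$. The corresponding $q$ exceeds $5/2$, so that $u\in\WP q+\WP6\subset\LR6(Q)\cap\LR\infty(Q)$. Now Lemma~\ref{lem:lin} applies with $q=6$.
\end{proof}

\section{The integral equation}\label{sec:int}

Choose $R_0\ge1$ with $\R^3\setminus\Omega\subset\mathrm B_{R_0}$ and $\supp f\subset\T\times\mathrm B_{R_0}$. Let $\chi\in\CR\infty(\R^3)$ vanish near $\R^3\setminus\Omega$ and equal $1$ on $\mathrm B^{R_0}$. On $G$ we define
\[
\tu:=\chi u,\qquad\omega:=\curl\tu,\qquad d:=\Div\tu=u\cdot\nabla\chi,
\]
and we write $\tu=v+w$ and $\omega=\omega_0+\omega_\bot$ for the decompositions into steady-state and purely periodic parts. There is no need to make $\tu$ solenoidal. All these functions are bounded and continuous, and
\begin{equation}\label{classes}
\tu,\ \partial_t\tu\in\LR6(G),\qquad w,\ \omega\in\LR2(G).
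\end{equation}
Moreover, $\int d\dd x=\int_\Omega\Div((\chi-1)u)\dd x=-\int_{\partial\Omega}u_*\cdot n\dd S$, so \eqref{flux} means that
\begin{equation}\label{meand}
\int_{\R^3}\projc d(t,x)\dd x=0\qquad\text{for all }t\in\T.
\end{equation}
Multiplying \eqref{NS}$_1$ by $\chi$ and using $u\cdot\nabla u=\nabla|u|^2/2-u\wedge\curl u$, we obtain
\begin{equation}\label{F}
L\tu+\nabla\big[\chi(\pres+|u|^2/2)\big]=F,\qquad F=\tu\wedge\omega+g.
\end{equation}
Here $g$ vanishes for $|x|>R_0$ and is the sum of $\chi f$, $\pres\nabla\chi$ and bounded terms. We normalize $\pres(t)$ to have mean zero on $\Omega\cap\mathrm B_{R_0}$. Then $g\in\LR6(G)$, and hence $F\in\LR{3/2}(G)\cap\LR6(G)$.

\begin{prop}\label{prop:rep}
We have
\begin{equation}\label{rep}
\omega(t)=\int_\T\nabla\Phi(t-\tau)\star F(\tau)\dd\tau,
\end{equation}
and
\begin{align}
\omega_\bot(t)&=\int_\T\nabla\Phi_\bot(t-\tau)\star\big[w\wedge\omega_0+\tu\wedge\omega_\bot+g\big](\tau)\dd\tau,\label{reppp}\\
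v&=\mathcal H(\Phi_0*\proj F)-\nabla E*\proj d.\label{repv}
\end{align}
\end{prop}

\begin{proof}
By \eqref{F}, $\omega$ is a bounded solution of $L\omega=\curl F$. For $\sigma>0$, Duhamel's formula gives
\[
\omega(t)=\nabla H_\lambda(\sigma)\star\tu(t-\sigma)+\int_0^\sigma\nabla H_\lambda(\tau)\star F(t-\tau)\dd\tau .
\]
The first term is $O(\sigma^{-1/2})$. The integral converges absolutely over $(0,\infty)$, because $F\in\LR6(G)\cap\LR2(G)$, $\nabla H_\lambda\in\LR{6/5}((0,1)\times\R^3)$ and $\norm{\nabla H_\lambda(\tau)}_2=C\tau^{-5/4}$. Letting $\sigma\to\infty$ we get \eqref{rep}.

Averaging in time gives $\omega_0=\nabla\Phi_0\star\proj F$. Hence \eqref{rep} also holds with $\omega_\bot$ and $\Phi_\bot$ in place of $\omega$ and $\Phi$. As $\proj\Phi_\bot=0$, we may then subtract the time-independent field $v\wedge\omega_0$ from $F$, which gives \eqref{reppp}.

By Lemma~\ref{lem:Lp} and the weak Young inequality,
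\begin{equation}\label{young}
\norm{\Phi_0*\psi}_3\le C\norm\psi_{6/5},\qquad\norm{\Phi_0*\psi}_6\le C\norm\psi_{3/2}.
\end{equation}
So both sides of \eqref{repv} lie in $\LR6(\R^3)$. They have the same curl $\omega_0$ and the same divergence $\proj d$. Their difference is therefore harmonic, and it vanishes.
\end{proof}

\section{Estimates}\label{sec:est}

Put
\[
U(x):=\sup_{t\in\T}|\tu(t,x)|,\qquad W(x):=\sup_{t\in\T}|\omega(t,x)|.
\]

\begin{lem}\label{lem:U}
$U\in\LR{7/2}(\R^3)$.
\end{lem}

\begin{proof}
Let $Jz:=\mathcal H\big(\Phi_0*(1_{\mathrm B^R}\,z\wedge\omega_0)\big)$. By \eqref{young} and H\"older's inequality,
\[
\norm{Jz}_q\le C\norm{\omega_0}_{\LR2(\mathrm B^R)}\norm z_q\le\tfrac12\norm z_q\qquad(q=3,6)
\]
if $R$ is large. Formula \eqref{repv} reads $v=Jv+v_1$ with
\[
v_1:=\mathcal H\Big(\Phi_0*\big[1_{\mathrm B_R}\,v\wedge\omega_0+\proj(w\wedge\omega)+\proj g\big]\Big)-\nabla E*\proj d .
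\]
The bracket lies in $\LR1\cap\LR2$ by \eqref{classes}, and the last term is $O(\jb x^{-2})$. Hence $v_1\in\LR3\cap\LR6$. The series $\sum_jJ^jv_1$ converges to $v$ in $\LR6$, and it also converges in $\LR3$. So $v\in\LR3(\R^3)$. Since $w\in\LR2(G)\cap\LR\infty(G)$, we get $\tu\in\LR3(G)$. Finally, the fundamental theorem of calculus in $t$ gives
\[
\int_{\R^3}U^{7/2}\le C\int_G|\tu|^{5/2}\big(|\tu|+|\partial_t\tu|\big)\le C\norm\tu_3^{5/2}\big(\norm\tu_6+\norm{\partial_t\tu}_6\big)<\infty.\qedhere
\]
\end{proof}

We come to the central step.

\begin{prop}\label{prop:main}
$W(x)\le C\jb x^{-3/2}\e^{-\alpha s(x)}$ for all $x\in\R^3$.
\end{prop}

\begin{proof}
Choose $\delta>0$ with $\alpha+\delta<\lambda/2$. By Lemmas~\ref{lem:kernel} and~\ref{lem:Lp},
\[
\int_\T|\nabla\Phi|\dd t\le\e^{-\alpha s}K,\qquad\text{where }K(x):=C\big(|x|^{-2}+|x|^{-3/2}\big)\e^{-\delta s(x)}\in\LR{7/5}(\R^3).
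\]
For $R\ge R_0$ let $U_R:=1_{\mathrm B^R}U$. We claim that, for a suitable constant $C_R$,
\begin{equation}\label{ineq}
W\le(\e^{-\alpha s}K)*(U_RW)+\e^{-\alpha s}Y_0,\qquad Y_0(x):=C_R\jb x^{-3/2}\e^{-\delta s(x)}.
\end{equation}
For $|x|\le2R$ this holds because $W$ is bounded. For $|x|>2R$ use \eqref{rep}. Where $|y|>R$ we have $|F|\le UW$, which gives the first term. Where $|y|\le R$ the field $F$ is integrable, $|x-y|\ge|x|/2\ge1$ and $s(x-y)\ge s(x)-2R$, so \eqref{far} gives the second term.

Define the positive linear operator $AY:=K*(U_RY)$. By \eqref{sub},
\[
(\e^{-\alpha s}K)*(U_R\,\e^{-\alpha s}Y)\le\e^{-\alpha s}AY\qquad\text{for }Y\ge0 .
\]
Inserting \eqref{ineq} repeatedly into itself, and using $\e^{-\alpha s}K\le K$ for the remainder, we find
\begin{equation}\label{iter}
W\le A^NW+\e^{-\alpha s}\sum_{j=0}^{N-1}A^jY_0\qquad\text{for all }N\ge1.
\end{equation}

Let $\varepsilon_R:=\norm{U_R}_{7/2}$. The exponents $7/5$ and $7/2$ are conjugate, so
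\[
\norm{AY}_\infty\le\norm K_{7/5}\,\varepsilon_R\norm Y_\infty,\qquad
\norm{AY}_{7/5}\le\norm K_{7/5}\norm{U_RY}_1\le\norm K_{7/5}\,\varepsilon_R\norm Y_{7/5}.
\]
If $|x-y|\ge\jb x/2$, then $K(x-y)\le C\jb x^{-3/2}$. Otherwise $\jb x\le2\jb y$. Therefore
\[
\jb x^{3/2}|AY(x)|\le C\norm{U_RY}_1+C\,A\big(\jb\cdot^{3/2}|Y|\big)(x).
\]
For the norm $\norm Y_*:=\norm Y_{7/5}+\norm{\jb\cdot^{3/2}Y}_\infty$, these three estimates give $\norm{AY}_*\le C\varepsilon_R\norm Y_*$ with $C$ independent of $R$.

By Lemma~\ref{lem:U}, $\varepsilon_R\to0$ as $R\to\infty$. Fix $R$ so that $A$ has norm at most $1/2$ with respect to both $\norm\cdot_\infty$ and $\norm\cdot_*$. Then $A^NW\to0$ uniformly, and the sum in \eqref{iter} is at most $2\norm{Y_0}_*\jb x^{-3/2}$. Since $\norm{Y_0}_*<\infty$ by Lemma~\ref{lem:Lp}, the proof is complete.
\end{proof}

To return from the vorticity to the velocity, we use a classical property of the Newtonian kernel.

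\begin{lem}\label{lem:BS}
Let $\gamma>1$, $\gamma\ne3,4$, and $|\psi(y)|\le\jb y^{-\gamma}$. If $\gamma>3$, assume that $\int\psi=0$. Then
\[
|\nabla E*\psi(x)|\le C(\gamma)\jb x^{-\min\{\gamma-1,3\}}.
\]
\end{lem}

\begin{proof}
The convolution is bounded, so let $|x|\ge1$. The region $|y|\ge|x|/2$ contributes at most
\[
C|x|^{-\gamma}\int_{|y|\le2|x|}|x-y|^{-2}\dd y+C\int_{|y|>2|x|}|y|^{-2-\gamma}\dd y\le C|x|^{1-\gamma}.
\]
If $\gamma<3$, the region $|y|<|x|/2$ contributes at most $C|x|^{-2}|x|^{3-\gamma}$. If $\gamma>3$, we write $\nabla E(x-y)=\nabla E(x)+O(|y||x|^{-3})$ there and use $\int\psi=0$. The contribution is then at most
\[
C|x|^{-2}\int_{|y|\ge|x|/2}\jb y^{-\gamma}\dd y+C|x|^{-3}\int_{|y|<|x|/2}\jb y^{1-\gamma}\dd y\le C|x|^{-\min\{\gamma-1,3\}}.\qedhere
\]
\end{proof}

\section{Conclusion of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|x|\le R_0$ both estimates hold because $\nabla u$ is bounded. For $|x|>R_0$ we have $\curl u=\omega$, so \eqref{ss} follows from Proposition~\ref{prop:main}. It remains to prove
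\begin{equation}\label{ind}
|\omega_\bot(t,x)|\le C\jb x^{-\gamma}\e^{-\alpha s(x)}
\end{equation}
for $\gamma=9/2$. By Proposition~\ref{prop:main}, it holds for every $\gamma\le3/2$.

For each $t$ we have the Biot--Savart law
\begin{equation}\label{BS}
\tu(t)=\nabla E\star\omega(t)-\nabla E*d(t).
\end{equation}
Indeed, the right-hand side is $O(\jb x^{-1/2})$ by Lemma~\ref{lem:BS}, the left-hand side is in $\LR{7/2}$, and their difference is harmonic since $-\Delta\tu=\curl\omega-\nabla d$. In particular,
\begin{equation}\label{uhalf}
|\tu(t,x)|\le C\jb x^{-1/2}.
\end{equation}

Suppose now that \eqref{ind} holds for some $\gamma>1$, $\gamma\ne3,4$. We show that it holds for
\[
\gamma_+:=\min\{\gamma+1/2,\ 9/2\}.
\]
If $\gamma>3$, then $\omega_\bot(t)$ is integrable and solenoidal, and so its integral vanishes. (Test $\Div\omega_\bot=0$ with $x_j\zeta(x/\rho)$, where $\zeta\in\CR\infty_0$ equals $1$ near $0$, and let $\rho\to\infty$.) The integral of $\projc d(t)$ vanishes by \eqref{meand}. Thus Lemma~\ref{lem:BS} applies to the purely periodic part of \eqref{BS} and gives
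\begin{equation}\label{w}
|w(t,x)|\le C\jb x^{-\min\{\gamma-1,3\}}.
\end{equation}
We combine \eqref{w} with Proposition~\ref{prop:main}, and \eqref{uhalf} with \eqref{ind}, to obtain
\[
|w\wedge\omega_0|+|\tu\wedge\omega_\bot|\le C\jb x^{-\gamma_+}\e^{-\alpha s(x)}.
\]
By \eqref{sub} and $\jb x\le\jb{x-y}\jb y$, these two terms contribute to \eqref{reppp} at most
\[
C\jb x^{-\gamma_+}\e^{-\alpha s(x)}\int_G\jb y^{\gamma_+}\e^{\alpha s(y)}|\nabla\Phi_\bot(\tau,y)|\dd(\tau,y).
\]
This integral is finite by \eqref{near} and \eqref{farpp}. The term $g$ is integrable and vanishes for $|y|>R_0$, so by \eqref{farpp} it contributes at most $C\e^{-c|x|}\e^{-\alpha s(x)}$ for $|x|\ge2R_0$. Since $\omega_\bot$ is bounded, \eqref{ind} follows with $\gamma_+$ in place of $\gamma$.

Starting from $\gamma=5/4$, we obtain \eqref{ind} for $\gamma=7/4,\,9/4,\,\dots,\,17/4$, and finally for $\gamma=9/2$.
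\end{proof}

\begin{rem}\label{rem:flux}
Condition \eqref{flux} was used only for \eqref{w}. Without it, $\nabla E*\projc d$ is still $O(\jb x^{-2})$, so \eqref{w} holds with the exponent $\min\{\gamma-1,2\}$ and the iteration stops at $7/2$. Hence, for an arbitrary flux, \eqref{ss} remains true and \eqref{pp} holds with $7/2$ in place of $9/2$.
\end{rem}

\end{document}
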